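# Upper tails for induced subgraph counts in sparse random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotics of the logarithmic upper tail probability for the number of induced copies of any connected $\Delta$-regular graph in $G_{n,p}$, $\Delta\ge2$, throughout the range $n^{-2/\Delta}\ll p\ll1$. We do the same for every connected graph of maximum degree $\Delta\ge 2$ when $p\to0$ and $p=\Omega(n^{-1/\Delta})$. The constants are given by extremal problems that do not involve $n$. We solve these problems completely for $C_4$, and for $K_{\Delta,\Delta}$ outside the window $p\asymp n^{-1/\Delta}$. The proof also applies to ordinary counts of regular graphs, where it determines the transition between the Poisson and localised regimes.

## 1. Introduction

Fix a connected graph $H$ with $v$ vertices, $e_H$ edges and maximum degree $\Delta\ge2$. We treat two models together. In the *induced model*, every non-edge of $H$ is a *forbidden pair*. In the *ordinary model*, no pair is forbidden.

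An *embedding* of $H$ in $G$ is an injection $V(H)\to V(G)$ that sends every edge to an edge and no forbidden pair to an edge. Let $N(G)$ be the number of embeddings, and let $X=N(G_{n,p})$. For fixed $\delta>0$ and $p\to0$, we study
$$\mathrm{UT}(\delta)=-\log\mathbb P\big(X\ge(1+\delta)\mathbb EX\big).$$
Throughout, we write
$$L=\log(1/p),\qquad h=np^\Delta,\qquad M=n^2p^\Delta,\qquad \mu=n^vp^{e_H},\qquad \lambda=\mu/|\mathrm{Aut}\,H|,$$
$$\theta=\max\{0,\log(1/h)/L\},\qquad \varphi(s)=(1+s)\log(1+s)-s.$$
Then $\mathbb EX\sim\mu$. If $H$ is regular, then $\mu=M^{v/2}$. Since $M=h^2p^{-\Delta}$, we have $\theta<\Delta/2$ whenever $M>1$.

### Previous results

**Induced counts.** Cohen Antonir [CA] determined $\mathrm{UT}(\delta)$ asymptotically for $H=C_4$ in the ranges
$$n^{-1}\log^9n\ll p\ll n^{-1/2}/\log n\qquad\text{and}\qquad n^{-1/2}\ll p\ll1.$$
To my knowledge, this is the only non-complete graph for which the asymptotics were known. Cook, Dembo and Pham [CDP] reduced the problem for general $H$ and sufficiently large $p$ to a variational problem over weighted $n$-vertex graphs.

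**Ordinary counts.** For regular $H$, the asymptotics are due to Harel, Mousset and Samotij [HMS] and to Basak and Basu [BB], following the solution of the mean-field problem in [BGLZ]. These results leave two windows.

- The window $np^\Delta\asymp1$ is treated in [HMS] only for cliques.
- The window $np^{\Delta/2}\asymp(\log n)^{1/(v-2)}$ is left open even for triangles. A mixture of Poisson and localised behaviour was expected there; see [HMS] and the recent discussion in [BK2].

For irregular $H$, see [BK1, CHMS], and [AS] for stars.

### The constants

Let $H$ be regular. Call $(G,B)$ *admissible* if $G$ is a finite graph with $N(G)>0$ and one of the following holds:

- $B=\emptyset$;
- $G$ is bipartite, $B$ is one of its sides, and every vertex of $B$ has degree at least $\Delta$.

For $0\le\vartheta\le\Delta/2$, define
$$\gamma(\vartheta)=\inf_{(G,B)\text{ admissible}}\frac{e(G)-\vartheta|B|}{N(G)^{2/v}}.$$

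Now let $H$ be arbitrary. Let $\mathcal I$ be the family of nonempty independent sets of $H$ consisting of vertices of degree $\Delta$. A *profile* is a finite, possibly empty, sequence $\mathcal S=(S_1,\dots,S_k)$ of measurable subsets of $[0,1]$. Put $\|\mathcal S\|=\sum_j|S_j|$. For $I\in\mathcal I$ and $\psi:I\to[k]$, put
$$T(I,\psi)=\prod_{w\in V(H)\setminus I}\ \Big|\bigcap_{i\in I:\ iw\in E(H)}S_{\psi(i)}\ \setminus\bigcup_{i\in I:\ iw\text{ forbidden}}S_{\psi(i)}\Big|,$$
where an empty intersection is $[0,1]$. Let
$$P_x(\mathcal S)=\sum_{I\in\mathcal I}x^{|I|}\sum_{\psi\text{ injective}}T(I,\psi),$$
and let $P^*_x(\mathcal S)$ be the same sum over all $\psi$. For $0<c<\infty$, define
$$\beta_c(s)=\inf\{\|\mathcal S\|/c:\ P_{1/c}(\mathcal S)\ge s\},\qquad \beta_\infty(s)=\inf\{x\|\mathcal S\|:\ x>0,\ P_x^*(\mathcal S)\ge s\}.$$
Finally, for $c\in(0,\infty]$, set
$$\Gamma_c(\delta)=\begin{cases}\min_{0\le t\le\delta}\{\beta_c(\delta-t)+\gamma(0)t^{2/v}\}&\text{if $H$ is regular,}\\ \beta_c(\delta)&\text{otherwise.}\end{cases}$$

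### New results

**Theorem 1.** *Fix $\delta>0$ and let $p\to0$. The following hold in both models.*

*(a) If $H$ is regular, $M\to\infty$ and $h\to0$, then*
$$\mathrm{UT}(\delta)\sim\min_{0\le t\le\delta}\Big\{\lambda\,\varphi(\delta-t)+\gamma(\theta)\,t^{2/v}ML\Big\}.$$

*(b) If $h\to c\in(0,\infty]$, then $\mathrm{UT}(\delta)\sim\Gamma_c(\delta)\,ML$.*

For regular $H$ this covers, up to passing to subsequences, every $p\to0$ with $\mathbb EX\to\infty$. We do not treat irregular $H$ with $h\to0$.

Write $(k)_\Delta=k(k-1)\cdots(k-\Delta+1)$ and
$$\alpha_\Delta(\vartheta)=\inf_{k\in\mathbb N,\ k\ge\Delta}\frac{k-\vartheta}{(k)_\Delta^{1/\Delta}}.$$

**Theorem 2.** *For induced copies of $K_{\Delta,\Delta}$,*
$$\gamma(\vartheta)=2^{-1/\Delta}\alpha_\Delta(\vartheta),\qquad \Gamma_\infty(\delta)=\big(\delta/2+4^{-\Delta}\big)^{1/\Delta}-1/4.$$
*For induced copies of $C_4$ and $0<c<\infty$, we have $\Gamma_c(\delta)=\inf\{z>0:\Psi_c(z)\ge\delta\}$, where*
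$$\Psi_c(z)=2z^2\sup_{k\in\mathbb N}\Big(1+\frac{2c-1}k-\frac{2c^2z}{k^2}\Big).$$

The complete answer for induced 4-cycles is therefore as follows.

| Range | Asymptotics of $\mathrm{UT}(\delta)$ |
|---|---|
| $1/n\ll p\ll\sqrt{\log n}/n$ | $\varphi(\delta)\,n^4p^4/8$ |
| $n^2p^2/\log n\to a\in(0,\infty)$ | $\min_{0\le t\le\delta}\{a\varphi(\delta-t)/8+\sqrt t/2\}\,ML$ |
| $\sqrt{\log n}/n\ll p\ll n^{-1/2}$ | $\alpha_2(\theta)\sqrt{\delta/2}\,ML$ |
| $np^2\to c\in(0,\infty)$ | $\inf\{z>0:\Psi_c(z)\ge\delta\}\,ML$ |
| $n^{-1/2}\ll p\ll1$ | $(\sqrt{\delta/2+1/16}-1/4)\,ML$ |

The main theorem of [CA] is the last row and part of the third. (Its displayed statement has two misprints: the last term of $\rho_k$ has the wrong sign, and $128$ should be $16$. The values above agree with the body of [CA].)

In the fourth row, the constant equals $\sqrt{\delta/2}$ exactly when $c\le1/2$. The optimal $k$ tends to infinity as $c\downarrow1/2$. So there is a new infinite sequence of phase transitions, accumulating at $p=(2n)^{-1/2}$.

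**Theorem 3.** *In the ordinary model, $\gamma\equiv1/2$ for every regular $H$. Hence, if $\lambda/(ML)\to\rho\in(0,\infty)$, so that $np^{\Delta/2}\asymp(\log n)^{1/(v-2)}$, then*
$$\frac{\mathrm{UT}(\delta)}{ML}\longrightarrow\min_{0\le t\le\delta}\Big\{\rho\,\varphi(\delta-t)+\tfrac12t^{2/v}\Big\}.$$

For large $\rho$ the minimum is attained inside $(0,\delta)$, as the predicted mixture suggests.

In the induced model, $\gamma(0)$ is a normalisation of the edge inducibility of $H$ [CCLY, WZL], which is unknown for most graphs. If $H$ is not bipartite, then $\gamma$ is constant. For such $H$, evaluating the rate in Theorem 1(a) explicitly is equivalent to finding the edge inducibility.

**Sources of the method.** The high-moment argument, cores, and the use of degree products come from [JOR, HMS]. Generalised Hölder estimates and degree thresholds are used as in [BGLZ]. The idea of including the entropy of a core's vertex set in its cost comes from [CA, CHMS]. Section 4.2 is related to the cluster counts of [HMS] and the tight cores of [CHMS].

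## 2. Preliminaries

For $G\subseteq K_n$, let $V(G)$ be its set of non-isolated vertices and $v(G)=|V(G)|$. Minimum degrees are taken over $V(G)$.

**Finner's inequality [F].** Let $f_1,\dots,f_m$ be nonnegative functions of independent random variables, with each variable used by at most $\Delta$ of the functions. Then $\mathbb E\prod_i f_i\le\prod_i\|f_i\|_\Delta$.

If each variable is used exactly $\Delta$ times, rescaling gives the same inequality for counting measure. In particular,
$$N(G)\le(2e(G))^{v/2}\qquad\text{for regular }H.\tag{1}$$

**Properties of $\gamma$.** An admissible pair has $|B|\le e(G)/\Delta$, so $e(G)-\vartheta|B|\ge e(G)/2\ge|B|$. Hence $\gamma\ge1/4$ by (1), and $\gamma(\vartheta')\le(1+|\vartheta-\vartheta'|)\gamma(\vartheta)$. Thus $\gamma$ is positive and continuous.

**Properties of $\beta_c$.** The factor of $w$ in $T(I,\psi)$ is at most $\prod_{i\in I:\,iw\in E(H)}|S_{\psi(i)}|^{1/\Delta}$. Therefore $T(I,\psi)\le\prod_{i\in I}|S_{\psi(i)}|$, and
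$$P_x(\mathcal S)\le P_x^*(\mathcal S)\le\sum_{I\in\mathcal I}(x\|\mathcal S\|)^{|I|}.$$
So $\beta_c(s)>0$ for $s>0$.

For finite $c$, appending a set of measure $b\le1/2$ to a profile costs $b/c$ and raises $P_{1/c}$ by at least $b^{v-1}/c$. For $c=\infty$, one set of measure $1/2$ gives $\beta_\infty(s)\le2^vs$, and scaling $x$ gives $\beta_\infty(as)\le a\beta_\infty(s)$ for $a\ge1$. In all cases, therefore, $\beta_c$ and $\Gamma_c$ are finite, nondecreasing and continuous on $[0,\infty)$.

**Reduction.** Let $R(\delta)$ be the right-hand side in Theorem 1. In case (a), $R$ is nondecreasing and $R(\delta)\asymp\min\{\lambda,ML\}$. Also $R(a\delta)\le a^2R(\delta)$ for $a\ge1$, because $\varphi(as)\le a^2\varphi(s)$. In both cases it therefore suffices to prove, for all fixed $0<\varepsilon<\delta$, that
$$\mathbb P(X\ge(1+\delta)\mu)\le\exp\big(-(1-o(1))R(\delta-\varepsilon)\big),\tag{2}$$
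$$\mathbb P(X\ge(1+\delta-\varepsilon)\mu)\ge\exp\big(-(1+o(1))R(\delta)\big).\tag{3}$$
Passing to subsequences, we assume that $\theta\to\theta_0\in[0,\Delta/2]$ and $\lambda/(ML)\to\rho\in[0,\infty]$. In both cases $M\to\infty$. In case (b), $\theta_0=0$.

## 3. Deterministic estimates

Let $G\subseteq K_n$. Give an injection $\sigma:V(H)\to[n]$ the *weight* $p^{|\sigma(E(H))\setminus E(G)|}$. Call $\sigma$ *compatible* with $G$ if it sends no forbidden pair to an edge of $G$. Let $F(G)$ be the total weight of the compatible injections.

For $xy\in E(G)$, let $w_G(xy)$ be the total weight of all injections that send an edge of $H$ to $xy$. Deleting edges of $G$ preserves compatibility. Hence deleting a set $E'$ of edges lowers $F$ by at most the total weight of the injections that send an edge into $E'$.

Put $\Lambda=1+2e(G)/M$ and $D(x)=d_G(x)+h$. Then $\sum_{x\in[n]}D(x)=\Lambda M$. The symbol $\lesssim$ hides a factor $C\Lambda^C$, where $C$ depends only on $H$.

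**Lemma 4.**

1. *For $xy\in E(G)$, we have $w_G(xy)\lesssim(\mu/M)\big(D(x)D(y)/M\big)^{1-1/\Delta}$.*
2. *If in addition $H$ is regular, $h\le1$ and $d_G(x)<\Delta$, then $w_G(xy)\lesssim(\mu/M)h^{1/\Delta}$.*
3. *For $E'\subseteq E(G)$, the injections sending an edge into $E'$ have total weight $\lesssim\mu(|E'|/M)^{1/\Delta}$.*
4. *For $U\subseteq[n]$, consider the injections that send an edge to a non-edge of $G$ meeting $U$, or send a vertex of degree less than $\Delta$ into $U$. Their total weight is $\lesssim\mu(|U|/n)^{1/\Delta}$.*

*Proof.* Let $f(x,y)$ be $1$ on edges of $G$ and $p$ elsewhere. The weight of $\sigma$ is $\prod_{ab\in E(H)}f(\sigma a,\sigma b)$. With the uniform probability measure on $[n]$,
$$\|f\|_\Delta\le p\Lambda^{1/\Delta},\qquad\|f(x,\cdot)\|_\Delta\le p\,(D(x)/h)^{1/\Delta}.$$

For part 1, fix an edge $ab$ of $H$ with $\sigma a=x$ and $\sigma b=y$. Apply Finner's inequality to the other $v-2$ variables. At most $\Delta-1$ of the remaining factors involve $x$, and likewise for $y$. Since $D\ge h$, the total weight is
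$$\lesssim n^{v-2}p^{e_H-1}\big(D(x)D(y)/h^2\big)^{1-1/\Delta}.$$
Substituting $h^2=Mp^\Delta$ gives part 1.

In part 2, one of the other edges at $a$ must go to a non-edge of $G$. So one factor $f(x,\cdot)$ can be replaced by $p$. This improves the bound by a factor $(h/D(x))^{1/\Delta}\le h^{1/\Delta}$. Also $D(x)D(y)\le\Delta\Lambda M$, and part 2 follows.

For part 3, apply Finner's inequality to all $v$ variables, with one factor replaced by the indicator of $E'$. Its norm is $p(2|E'|/M)^{1/\Delta}$.

For part 4, either replace a factor $f(\sigma a,\sigma b)$ by $p\mathbf 1_U(\sigma a)$, or insert an extra factor $\mathbf 1_U$ at a vertex of degree less than $\Delta$. ∎

Suppose $G$ is a vertex-disjoint union $G_1\cup G_2$, and take $U=V(G_2)$. Since $H$ is connected, a compatible injection that meets $U$ is either an embedding in $G_2$ or is covered by Lemma 4(4). Thus
$$F(G_1\cup G_2)-F(G_1)-N(G_2)\lesssim\mu\,(v(G_2)/n)^{1/\Delta}.\tag{4}$$
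If $H$ is irregular, Lemma 4(4) bounds $N(G_2)$ too, so that term can be omitted.

We also have $F(G)\ge N(G)+(n-v(G))_v\,p^{e_H}$. If $h\to0$ and $e(G)=O(M)$, then $v(G)=o(n)$. Taking $G_1$ empty in (4), we obtain in that case
$$F(G)=\mu+N(G)+o(\mu).\tag{5}$$

The next lemma applies at all densities. Put $\bar h=\max\{h,1\}$.

**Lemma 5 (decomposition).** *For all $K,\varepsilon>0$ there is $K'$ such that the following holds for large $n$. Every $G\subseteq K_n$ with $e(G)\le KM$ has vertex-disjoint subgraphs $G_1,G_2$ such that:*

- *there is a set $A$ with $|A|\le K'\bar h$ containing exactly one end of each edge of $G_1$;*
- *$v(G_2)\le\varepsilon\min\{n,M\}$, and $G_2$ is empty if $H$ is irregular;*
- *$F(G)\le F(G_1)+N(G_2)+\varepsilon\mu$.*

*Proof.* Let $\eta>0$ be small, with $1/\eta$ an integer. Implicit constants depend only on $H$ and $K$.

The intervals $(\eta^{-2j}\bar h,\eta^{-2j-2}\bar h]$, for $1\le j\le1/\eta$, are disjoint. So for one of them, say $(Q\bar h,Q\bar h/\eta^2]$, the vertices with $D(x)$ in the interval have degree sum $O(\eta M)$. Define
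$$B=\{x:D(x)\le Q\bar h\},\qquad W=\{x:D(x)>Q\bar h/\eta^2\},\qquad A=\{x:D(x)\ge\eta M/(Q\bar h)\}.$$
Since $M/\bar h^2=\min\{M,p^{-\Delta}\}\to\infty$, we have $A\subseteq W$ for large $n$. From $\sum_xD(x)=O(M)$ we get
$$|A|=O(Q\bar h/\eta),\qquad|W|=O\big(\eta^2M/(Q\bar h)\big).$$

Delete three sets of edges:

- the edges $xy$ with $D(x)D(y)<\eta M$;
- the $O(\eta M)$ edges with an end outside $B\cup W$;
- the at most $|A||W|=O(\eta M)$ edges with one end in $A$ and the other in $W$.

By Lemma 4(1) and (3), this lowers $F$ by at most $O(\eta^{1/\Delta}\mu)$.

A surviving edge with an end in $B$ has its other end in $A$. These edges form $G_1$. All other surviving edges lie inside $W\setminus A$, and they form $G_2$. Since $M/\bar h=\min\{n,M\}$, we have $v(G_2)=O(\eta^2\min\{n,M\})$.

Now apply (4), discard $G_2$ if $H$ is irregular, and take $\eta$ small enough. ∎

**Lemma 6.** *Suppose $h\to c\in(0,\infty]$, $|A|=O(h)$, and each edge of $G_1$ has exactly one end in $A$. For $a\in A$, let $S_a$ be the union of the intervals $(\frac{y-1}n,\frac yn]$ over the neighbours $y$ of $a$. Put $\mathcal S=(S_a)_{a\in A}$. Then*
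$$e(G_1)/M=\|\mathcal S\|/h,\qquad F(G_1)=\mu\big(1+P_{1/h}(\mathcal S)+o(1)\big).$$
*The second formula remains true if we count only injections avoiding a given set of $o(n)$ vertices outside $A$.*

*Proof.* The first formula is immediate. The injections with $\sigma^{-1}(A)=I$ that send exactly $j$ edges into $G_1$ have total weight at most
$$|A|^{|I|}n^{v-|I|}p^{e_H-j}=O(\mu p^{\Delta|I|-j}).$$
Always $j\le\Delta|I|$, so this is $o(\mu)$ unless $j=\Delta|I|$. Equality means that $I\in\mathcal I\cup\{\emptyset\}$ and that all edges at $I$ go into $G_1$.

The case $I=\emptyset$ contributes $(1+o(1))\mu$, since $|A|=o(n)$. For $I\in\mathcal I$, each injection $\psi:I\to A$ has $n^{v-|I|}(T(I,\psi)+o(1))$ compatible extensions of this kind. Each has weight $p^{e_H-\Delta|I|}$, so together they contribute $\mu h^{-|I|}(T(I,\psi)+o(1))$.

Sum over the $O(h^{|I|})$ choices of $\psi$. Excluding $o(n)$ further vertices changes only the error terms. ∎

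**Lemma 7.** *Fix $K,t>0$. The following hold uniformly over $G\subseteq K_n$ with $e(G)\le KM$.*

*(a) In case (a) of Theorem 1, if $N(G)\ge t\mu$ and $G$ has minimum degree at least $2\theta$, then*
$$e(G)-\theta v(G)\ge(\gamma(\theta)t^{2/v}-o(1))M.$$

*(b) In case (b), if $F(G)\ge(1+t)\mu$, then $e(G)\ge(\Gamma_c(t)-o(1))M$.*

*Proof.* Apply Lemma 5 with a small $\varepsilon$.

(a) By (5), $N(G_1)+N(G_2)\ge(t-2\varepsilon)\mu$. Delete from $G_1$ the vertices outside $A$ of degree less than $\Delta$. This leaves $N(G_1)$ unchanged. Let $B_1=V(G_1)\setminus A$.

Every term of
$$e(G)-\theta v(G)=\sum_{x\in V(G)}(d_G(x)/2-\theta)$$
is nonnegative. So this quantity can only decrease when we pass to $G_1\cup G_2$. Since $|A|+v(G_2)=O(\varepsilon M)$,
$$\begin{aligned}e(G)-\theta v(G)&\ge\big(e(G_1)-\theta|B_1|\big)+e(G_2)-O(\varepsilon M)\\&\ge\gamma(\theta)\big(N(G_1)^{2/v}+N(G_2)^{2/v}\big)-O(\varepsilon M)\\&\ge\gamma(\theta)(t-2\varepsilon)^{2/v}M-O(\varepsilon M).\end{aligned}$$
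Now let $\varepsilon\to0$.

(b) Let $t_2=N(G_2)/\mu$. If $H$ is regular, then $e(G_2)\ge\gamma(0)t_2^{2/v}M$. Otherwise $t_2=0$. By Lemma 6,
$$P_{1/h}(\mathcal S)\ge t-t_2-\varepsilon-o(1).$$
If $c=\infty$, use $x=1/h$ and $P_x^*\ge P_x$. If $c<\infty$, then $|A|=O(1)$, so $P_{1/c}(\mathcal S)=P_{1/h}(\mathcal S)+o(1)$. In either case,
$$e(G_1)/M\ge\beta_c(t-t_2-2\varepsilon)-o(1),$$
where $\beta_c(s)=0$ for $s\le0$. Hence $e(G)/M\ge\Gamma_c(t-2\varepsilon)-o(1)$. Let $\varepsilon\to0$. ∎

## 4. The upper bound (2)

Since $n=M/h\le Mp^{-\theta}$, every $r$ satisfies
$$\binom nr\le p^{-\theta r}\frac{M^r}{r!}\le\exp(\theta rL+M).\tag{6}$$

### 4.1. The case $\theta_0<\Delta/2$

We prove (2) with $3\varepsilon$ in place of $\varepsilon$. Let $\ell=\lceil ML^2\rceil$. Call $G$ a *seed* if $e(G)\le e_H\ell$ and $F(G)\ge(1+\delta-\varepsilon)\mu$. Let $Z$ be the indicator that $G_{n,p}$ contains no seed.

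Expand $X^\ell Z$ as a sum over sequences $\sigma_1,\dots,\sigma_\ell$ of injections. Let $J_i$ be the graph with edge set $\bigcup_{j\le i}\sigma_j(E(H))$. A sequence can contribute only if no $J_i$ is a seed and each $\sigma_{i+1}$ is compatible with $J_i$. Its expected contribution is at most $p^{e(J_\ell)}$, which is the product over $i$ of the weights of $\sigma_{i+1}$ with respect to $J_i$.

Summing over $\sigma_\ell$, then $\sigma_{\ell-1}$, and so on, gives $\mathbb E[X^\ell Z]\le((1+\delta-\varepsilon)\mu)^\ell$. By Markov's inequality,
$$\mathbb P(X\ge(1+\delta)\mu,\ Z=1)\le\exp(-\Omega(ML^2)).\tag{7}$$

Starting from a seed, repeatedly delete an edge $xy$ with $w_G(xy)<\varepsilon\mu/(e_H\ell)$. In total, $F$ drops by at most $\varepsilon\mu$. So every seed contains a *core*, meaning a graph $G$ with
$$e(G)\le e_H\ell,\qquad F(G)\ge(1+\delta-2\varepsilon)\mu,\qquad w_G(xy)\ge\frac{\varepsilon\mu}{e_H\ell}\ \text{ for all }xy\in E(G).$$

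**Counting cores.** A core has $\Lambda=O(L^2)$. By Lemma 4(1), each of its edges satisfies $D(x)D(y)\ge ML^{-C}$ for some constant $C$. Since $h\le D(x)\le2n$, its vertices fall into $O(L)$ classes
$$V_i=\{x\in V(G):2^ih\le D(x)<2^{i+1}h\},\qquad |V_i|\le\frac{\Lambda M}{2^ih}.$$
If an edge joins $V_i$ to $V_j$, then $|V_i||V_j|\le4\Lambda^2ML^C\le ML^{C+5}$. So, once the classes are chosen, all edges lie in a known set of at most $ML^{C'}$ pairs.

The number of cores with $m$ edges and $r\le2m$ vertices is therefore at most
$$\binom nr\,O(L)^{2m}\,\frac{(ML^{C'})^m}{m!}\le\binom nr\exp\big(O((m+M)\log L)\big).$$
By (6), the probability that $G_{n,p}$ contains such a core is at most
$$\exp\big(-(m-\theta r)L+O((m+M)\log L)\big).\tag{8}$$

**Minimum degree.** If $\theta_0=0$, then $\theta r=o(m)$ and $2\theta\le1$ for large $n$. If $\theta_0>0$, we are in case (a), and $h=p^\theta$ is smaller than every fixed power of $1/L$. Lemma 4(2) then shows that cores have minimum degree at least $\Delta$, so $r\le2m/\Delta$.

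In both situations, cores have minimum degree at least $2\theta$. Since $\theta_0<\Delta/2$, they also satisfy $m-\theta r\ge\kappa m$ for a constant $\kappa>0$.

**Conclusion.** Summing (8) over $m>KM$ and $r\le2m$ gives at most $\exp(-\kappa KML/3)$. This is negligible for a large constant $K$, since $R(\delta)=O(ML)$.

There are $O(M^2)$ remaining pairs $(m,r)$. For each one realised by a core, Lemma 7 and (5) give
$$\frac{m-\theta r}M\ge\begin{cases}\gamma(\theta)(\delta-3\varepsilon)^{2/v}-o(1)&\text{in case (a),}\\ \Gamma_c(\delta-3\varepsilon)-o(1)&\text{in case (b).}\end{cases}$$
Each main term is bounded away from zero and is at least $R(\delta-3\varepsilon)/(ML)$. Together with (7) and (8), this proves (2).

### 4.2. The case $\theta_0=\Delta/2$

Here we are in case (a), and $\log M=(\Delta-2\theta)L=o(L)$. There are at most $\binom nr r^{2m}$ graphs $G\subseteq K_n$ with $m$ edges and $r\le 2m$ vertices. By (6), for $m=O(M)$,
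$$\sum_{G:\ e(G)=m,\ v(G)=r}p^m\le\exp\big(-(m-\theta r)L+o(ML)\big).\tag{9}$$

A *copy* will mean a subgraph isomorphic to $H$, induced or not. Let $Y$ be the number of copies in $G_{n,p}$ that share no vertex with another copy. Let $G^*$ be the union of all the other copies. Then $G^*$ has minimum degree at least $\Delta$, and
$$X/\mu\le Y/\lambda+N(G^*)/\mu.\tag{10}$$

**The graph $G^*$ is small.** Build $G^*$ one component at a time, adding one copy at each step. After the first copy of a component, always choose a copy containing a new edge incident with the part already built. Track the quantity
$$e(G)-\tfrac\Delta2v(G)=\tfrac12\sum_{x\in V(G)}(d_G(x)-\Delta).$$
The first step in a component leaves it unchanged. Every other step raises it by at least $1/2$. Each component needs at least two steps, so after $j$ steps the quantity is at least $(j-1)/4$.

If $e(G^*)>KM$, stop when the number of edges first exceeds $KM$. We obtain a subgraph with $m\in(KM,KM+e_H]$ edges and $r$ vertices, where
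$$m-\theta r\ge m-\Delta r/2\ge m/(4e_H)-1.$$
By (9),
$$\mathbb P(e(G^*)>KM)\le\exp\big(-(K/(4e_H)-o(1))ML\big).$$
Fix $K$ large enough that this is negligible.

**Disjoint copies.** We use the standard bound from [J]: for $s\ge0$,
$$\mathbb P\big(G_{n,p}\text{ has at least }(1+s)\lambda\text{ vertex-disjoint copies}\big)\le\exp(-\lambda\varphi(s)).\tag{11}$$
To verify it, let $j=\lceil s\lambda\rceil$. The expected number of ordered $j$-tuples of vertex-disjoint copies is at most $\lambda^j$. On the event in (11), there are at least $\prod_{i<j}((1+s)\lambda-i)$ such tuples. Finally,
$$\sum_{0\le i<j}\log(1+s-i/\lambda)\ge\lambda\int_0^s\log(1+u)\,du=\lambda\varphi(s).$$

**Combining the two costs.** Fix $t>0$. By (9) and Lemma 7(a), the sum of $p^{e(G)}$ over the possible values $G$ of $G^*$ with $e(G)\le KM$ and $N(G)\ge t\mu$ is at most
$$\exp\big(-(1-o(1))\gamma(\theta)t^{2/v}ML\big).$$

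If $G^*=G$ and $Y\ge(1+s)\lambda$, then $G\subseteq G_{n,p}$ and there are at least $(1+s)\lambda$ vertex-disjoint copies outside $V(G)$. These last two events are independent. Hence
$$\begin{aligned}&\mathbb P\big(e(G^*)\le KM,\ N(G^*)\ge t\mu,\ Y\ge(1+s)\lambda\big)\\&\qquad\le\exp\big(-\lambda\varphi(s)-(1-o(1))\gamma(\theta)t^{2/v}ML\big).\end{aligned}\tag{12}$$
This also holds for $t=0$, directly by (11). For $s=0$, it holds without the condition on $Y$.

Decreasing $\varepsilon$, assume that $\delta/\varepsilon$ is an integer. Suppose $X\ge(1+\delta)\mu$. Let $t$ be the largest element of $\{0,\varepsilon,\dots,\delta-\varepsilon\}$ with $N(G^*)\ge t\mu$, and put $s=\delta-\varepsilon-t$. By (10), either $s=0$ or $Y\ge(1+s)\lambda$. Summing (12) over these finitely many values of $t$ proves (2). ∎

## 5. The lower bound (3)

We first record a construction. Let $H$ be regular, fix $G_0$ with $N(G_0)>0$, and fix $t>0$. Replace every vertex of $G_0$ by $\lceil(t\mu/N(G_0))^{1/v}\rceil$ pairwise nonadjacent twins. This *blow-up* $G_2$ satisfies
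$$N(G_2)\ge t\mu,\qquad v(G_2)=O(\sqrt M)=o(n),\qquad e(G_2)\sim\frac{e(G_0)}{N(G_0)^{2/v}}\,t^{2/v}M.\tag{13}$$

### 5.1. Case (b)

Let $t$ attain the minimum defining $\Gamma_c(\delta)$, with $t=0$ if $H$ is irregular. Let $G_2$ be the blow-up of a graph nearly attaining $\gamma(0)$, or the empty graph if $t=0$. Choose a profile $\mathcal S$, and also $x$ if $c=\infty$, nearly attaining $\beta_c(\delta-t)$.

Build $G_1$ on the vertices outside $G_2$ as follows. For each $S_j$, take one hub vertex if $c<\infty$, and $\lfloor xh\rfloor$ hub vertices if $c=\infty$. Distribute the other vertices among the atoms of the Venn diagram of $\mathcal S$, in proportion to their measures up to rounding. Join each hub vertex for $S_j$ to the vertices assigned to atoms inside $S_j$.

Let $G=G_1\cup G_2$. By Lemma 6 and (13), $F(G)\ge(1+\delta-o(1))\mu$. For $c=\infty$, this uses that each $\psi:I\to[k]$ corresponds to $(1+o(1))(xh)^{|I|}$ injections into the hub. The limit of $e(G)/M$ can be made arbitrarily close to $\Gamma_c(\delta)$.

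We have $\mathbb E[X\mid G\subseteq G_{n,p}]\ge(1-p)^{v^2}F(G)$, and always $X\le n^v=\mu p^{-e_H}$. It follows that
$$\mathbb P(X\ge(1+\delta-\varepsilon)\mu)\ge p^{e(G)}\cdot\tfrac12\varepsilon p^{e_H}.$$
Since $M\to\infty$, this proves (3).

### 5.2. Case (a)

Take $t=0$ if $\rho=0$, and $t=\delta$ if $\rho=\infty$. Otherwise let $t$ minimise $\rho\varphi(\delta-t)+\gamma(\theta_0)t^{2/v}$ on $[0,\delta]$. With $s=\delta-t$, we have
$$R(\delta)\sim\lambda\varphi(s)+\gamma(\theta)t^{2/v}ML.$$
For $\rho\in\{0,\infty\}$ this holds because the exact minimisers converge to the chosen $t$. For other $\rho$ it follows from the continuity of $\gamma$.

Fix $U\subseteq[n]$ of size $\lceil n(\sqrt h+1/L)\rceil$. Then $M\ll|U|\ll n$. We work independently inside and outside $U$.

**Inside $U$.** We claim that
$$\mathbb P\big(N(G_{n,p}[U])\ge(t-\varepsilon/2)\mu\big)\ge\exp\big(-(1+o(1))\gamma(\theta)t^{2/v}ML\big).\tag{14}$$
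This is trivial for $t=0$. Otherwise fix an admissible $(G_0,B)$ nearly attaining $\gamma(\theta_0)$.

If $B=\emptyset$, require a fixed copy of the blow-up (13) inside $U$. This has probability $p^{e(G_2)}$.

If $B\ne\emptyset$, identify the other side $A$ of $G_0$ with a fixed subset of $U$. Choose disjoint sets $U_b\subseteq U\setminus A$, for $b\in B$, of a common size $u=\Theta(|U|)$. Put $k=\lceil(t/N(G_0))^{2/v}M\rceil$. Require each $U_b$ to contain exactly $k$ vertices whose neighbourhood in $A$ equals that of $b$ in $G_0$.

If $b$ has degree $d\ge\Delta$, a given vertex qualifies with probability $q\sim p^d$. We have $uq\le h\to0$ and $u/k=\Omega(p^{-\theta}/L)$. So the requirement on $U_b$ has probability
$$\binom ukq^k(1-q)^{u-k}\ge\tfrac12(uq/k)^k\ge\exp\big(-k(d-\theta)L-o(ML)\big).$$
By independence, all the requirements hold with probability at least
$$\exp\big(-k(e(G_0)-\theta|B|)L-o(ML)\big).$$
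Since $H$ is regular, every embedding in $G_0$ sends exactly $v/2$ vertices to $B$. It therefore lifts to the qualifying vertices in $k^{v/2}$ ways.

In either construction we obtain at least $t\mu$ injections whose edges are present, and whose forbidden pairs are either known to be absent or not yet exposed. Each fails to be an embedding with conditional probability at most $v^2p$. By Markov's inequality, at least $(t-\varepsilon/2)\mu$ of them are embeddings with conditional probability $1-o(1)$. This proves (14).

**Outside $U$.** Let $X'=N(G_{n,p}-U)$. We claim that
$$\mathbb P\big(X'\ge(1+s-\varepsilon/2)\mu\big)\ge\exp\big(-\lambda\varphi(s)-o(R(\delta))\big).\tag{15}$$

Suppose first that $\rho=\infty$, so $s=0$. Every nonempty $J\subseteq H$ has $n^{v(J)}p^{e(J)}\ge M^{v(J)/2}\to\infty$. The usual second moment bound therefore shows that the ordinary count is concentrated. The expected number of non-induced copies is $O(p\mu)$. Hence $X'/\mu\to1$ in probability, which gives (15).

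Now suppose that $\rho<\infty$. Then $M,\lambda\le L^{O(1)}$ and $R(\delta)\asymp\lambda$. Put $y=\lceil(1+s)\lambda\rceil$. For a family $\mathcal F$ of $y$ vertex-disjoint copies in $K_n-U$, consider the event that its members are present and induced, and that $G_{n,p}-U$ contains no other copy. These events are pairwise disjoint, and each implies $X'\ge(1+s)\mu$.

Condition on the presence of $G=\bigcup\mathcal F$. The remaining requirements are decreasing events. Since $H$ is connected, no copy $H'\notin\mathcal F$ lies inside $G$. By Harris's inequality, the conditional probability is at least
$$(1-p)^{v^2y}\prod_{H'\notin\mathcal F}\big(1-p^{|E(H')\setminus E(G)|}\big).\tag{16}$$

Copies edge-disjoint from $G$ contribute at most $\lambda$ to $\sum_{H'\notin\mathcal F}p^{|E(H')\setminus E(G)|}$. For any other copy, the shared edges form a proper nonempty subgraph $J$ of a connected $\Delta$-regular graph, so $2e(J)\le\Delta v(J)-1$. Each type $J$ thus contributes
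$$O\big(y^{v(J)}n^{v-v(J)}p^{e_H-e(J)}\big)=O\big(y^vM^{v/2}p^{1/2}\big)=o(1).$$
So (16) is at least $\exp(-(1+o(1))\lambda)$.

There are $(n-|U|)_{vy}/(|\mathrm{Aut}\,H|^y\,y!)$ families, each present with probability $p^{e_Hy}$. By Stirling's formula, the total probability of our events is at least
$$\frac{\lambda^y}{y!}\exp(-\lambda-o(\lambda))=\exp(-\lambda\varphi(s)-o(\lambda)).$$
This proves (15).

Multiplying (14) and (15) gives (3), and completes the proof of Theorem 1. ∎

## 6. Evaluating the constants

**Lemma 8.** *If $H$ is regular and $(G,B)$ is admissible with $B\ne\emptyset$, then*
$$\frac{e(G)-\vartheta|B|}{N(G)^{2/v}}\ge2^{-2/v}\alpha_\Delta(\vartheta).$$

*Proof.* Let $A$ be the other side of $G$. The graph $H$ is bipartite, with sides $V_1,V_2$ of size $v/2$. Every embedding sends one side into $A$ and the other into $B$.

For $b\in B$, let $g_b$ be the indicator on $A^\Delta$ of the tuples of distinct neighbours of $b$. Let $g=\sum_bg_b$. Use Finner's inequality and the triangle inequality, with counting measure. The number of embeddings sending $V_2$ into $B$ is at most
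$$\sum_{\psi:V_1\to A}\ \prod_{w\in V_2}g\big((\psi(a))_{a:\,aw\in E(H)}\big)\le\|g\|_\Delta^{v/2}\le\Big(\sum_{b\in B}(d_G(b))_\Delta^{1/\Delta}\Big)^{v/2}.$$
The same bound holds with the sides exchanged. Finally,
$$e(G)-\vartheta|B|=\sum_{b\in B}(d_G(b)-\vartheta)\ge\alpha_\Delta(\vartheta)\sum_{b\in B}(d_G(b))_\Delta^{1/\Delta}.\qquad∎$$

### Proof of Theorem 3

By (1), pairs with $B=\emptyset$ have ratio at least $1/2$. Large cliques approach this value.

If $B\ne\emptyset$, then $H$ is bipartite, so $v\ge2\Delta$. By Lemma 8, the ratio is at least $2^{-1/\Delta}\alpha_\Delta(\Delta/2)$. For $\Delta=2$ this equals $1/2$. For $\Delta\ge3$, the AM–GM inequality gives $(k)_\Delta^{1/\Delta}\le k-(\Delta-1)/2$. Hence $\alpha_\Delta(\Delta/2)\ge\Delta/(\Delta+1)$, and the ratio is at least $2^{-1/3}\cdot3/4>1/2$.

Thus $\gamma\equiv1/2$, and the stated limit follows from Theorem 1(a). ∎

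### Proof of Theorem 2

**The function $\gamma$.** An induced embedding of $K_{\Delta,\Delta}$ is determined by the images of the $\Delta$ edges of a fixed perfect matching, together with the orientation of the first image. Hence $N(G)\le2e(G)^\Delta$.

Since $\alpha_\Delta\le1$, this bound and Lemma 8 give $\gamma(\vartheta)\ge2^{-1/\Delta}\alpha_\Delta(\vartheta)$. For the reverse inequality, take $G=K_{k,m}$ with $|B|=m\to\infty$, for which $N(G)=2(k)_\Delta(m)_\Delta$. In particular, $\gamma(0)=2^{-1/\Delta}$.

**The constant $\Gamma_\infty$.** The members of $\mathcal I$ are the nonempty subsets of the two sides. If $|I|=j$, then $b(1-b)\le1/4$ gives
$$T(I,\psi)=\Big|\bigcap_iS_{\psi(i)}\Big|^\Delta\Big(1-\Big|\bigcup_iS_{\psi(i)}\Big|\Big)^{\Delta-j}\le4^{-(\Delta-j)}\prod_i|S_{\psi(i)}|.$$
With $z=x\|\mathcal S\|$, it follows that
$$P_x^*(\mathcal S)\le\Pi(z):=2\big((z+1/4)^\Delta-4^{-\Delta}\big).$$
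Equality holds for a single set of measure $1/2$. So $\beta_\infty=\Pi^{-1}$.

In the definition of $\Gamma_\infty$, a cost $y=\gamma(0)t^{1/\Delta}$ corresponds to $t=2y^\Delta$. Since $\Pi(z)+2y^\Delta\le\Pi(z+y)$, the choice $t=0$ is optimal. Hence $\Gamma_\infty=\Pi^{-1}$, as claimed.

**The constant $\Gamma_c$ for $C_4$.** Put $z_j=|S_j|/c$, $z=\sum_jz_j$, and
$$g(u)=(4c-2)u^2-4c^2u^3.$$
Then $\Psi_c(z)=2z^2+\sup_kk\,g(z/k)$. The supremum is nonnegative, since $k\,g(z/k)\to0$. Using $|S_i\cap S_j|^2\le|S_i||S_j|$, we get
$$P_{1/c}(\mathcal S)=\frac4c\sum_j|S_j|^2(1-|S_j|)+\frac2{c^2}\sum_{i\ne j}|S_i\cap S_j|^2\le2z^2+\sum_jg(z_j),\tag{17}$$
with equality when all the sets coincide.

For finitely many nonnegative numbers $u_j$ with sum $u$, we claim that
$$\sum_jg(u_j)\le\sup_kk\,g(u/k).\tag{18}$$
Fix the number of variables, and take a maximiser with the fewest nonzero entries. For fixed $u_i+u_j$, the quantity $g(u_i)+g(u_j)$ is affine in $u_iu_j$. If two nonzero entries differ, their product is in the interior of its possible range, so this affine function is constant. We could then merge the two entries, a contradiction. So all nonzero entries are equal, which proves (18).

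Suppose $P_{1/c}(\mathcal S)+t\ge\delta$, and put $y=\gamma(0)\sqrt t=\sqrt{t/2}$. Apply (18) to the $z_j$ together with $m$ copies of $y/m$, and let $m\to\infty$. With (17), this gives
$$\delta\le2z^2+2y^2+\sum_jg(z_j)\le\Psi_c(z+y).$$
Hence $\Gamma_c(\delta)\ge\inf\{z>0:\Psi_c(z)\ge\delta\}$.

Conversely, suppose $\Psi_c(z)\ge\delta$. If $\sup_kk\,g(z/k)=0$, then $t=\delta$ gives $\Gamma_c(\delta)\le\sqrt{\delta/2}\le z$. Otherwise the supremum is attained at some $k$ with $g(z/k)>0$, which forces $cz/k<1$. Take $k$ identical sets of measure $cz/k$. Equality in (17) then gives $\Gamma_c(\delta)\le z$. ∎
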